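\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\pri}{\mathsf{pi}}
\newcommand{\SUB}{\mathsf{SUB}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\fac}{\mathsf{fac}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\RD}{\mathfrak{R}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\coker}{\mathsf{coker}}
\DeclareMathOperator{\add}{\mathsf{add}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
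\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Prethm}{Theorem}
\newtheorem*{Precor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ringel duality for torsionless modules]{Ringel duality for torsionless modules:\\ the exact range of the Kalck--Karmazyn formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_R$ be the endomorphism algebra of the sum of the indecomposable torsionless modules over a torsionless-finite algebra $R$. Kalck and Karmazyn showed that $E_R$ and $E_{R^{\op}}^{\op}$ are Ringel dual when $R$ is an ideally ordered monomial algebra. We determine all $R$ for which this holds as a duality of quasi-hereditary algebras with the ideal layer orderings. The underlying derived equivalence, in contrast, is shown to hold for every finite dimensional algebra, which answers a question of theirs.

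As an application, the Auslander algebra of a representation-finite self-injective algebra is isomorphic to its Ringel dual for some ordering only if the algebra is Nakayama. This is the converse of a result of Tan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristic tilting module of a quasi-hereditary algebra $A$ produces a second quasi-hereditary algebra $\RD(A)$, the Ringel dual, which is derived equivalent to $A$ \cite{Ringel}. For several families of endomorphism algebras over a finite dimensional algebra $R$, passing to the Ringel dual amounts to exchanging left and right $R$-modules \cite{CE,Coulembier,KK}. This paper finds the exact scope of the formula in \cite{KK}.

Let $R$ be a finite dimensional algebra over an algebraically closed field $k$. Write $\sub(R)$ for the category of torsionless modules, that is, submodules of finitely generated free modules. The algebra $R$ is \emph{torsionless-finite} if $\sub(R)$ has finitely many indecomposables up to isomorphism. In that case let $\SUB(R)$ be their direct sum and put
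\[
E_R:=\End_R(\SUB(R)).
\]
The simple $E_R$-modules are labelled by the indecomposables of $\sub(R)$. The \emph{ideal layer ordering} is given by $X<Z \Leftrightarrow \dim X>\dim Z$.

Kalck and Karmazyn consider monomial algebras $R$ which are \emph{ideally ordered}: for each primitive idempotent $e$ and all monomials $m,n\in eR$, one of $Rm$, $Rn$ is a quotient of the other. They prove \cite[Theorems 1.2 and 5.1]{KK} that $E_R$ is then left and right strongly quasi-hereditary for the ideal layer ordering, and that
\begin{equation}\label{E:Formula}
\RD(E_R)\cong E_{R^{\op}}^{\op}.
\end{equation}
The condition which governs this formula in general involves only the finitely many powers of the radical.

\begin{defn}
A finite dimensional algebra $R$ is \emph{radically ordered} if every indecomposable summand of the left module $\bigoplus_{i\ge0}\rad^iR$ has a simple top, and of any two such summands with isomorphic tops one is a quotient of the other.
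\end{defn}

Such algebras are torsionless-finite (Lemma \ref{L:Radically}). Here is a short form of our main result, Theorem \ref{T:Main}.

\begin{thm}\label{T:Intro}
The following are equivalent for a torsionless-finite algebra $R$.
\begin{enumerate}
\item $R$ is radically ordered.
\item $E_R$ is right strongly quasi-hereditary for the ideal layer ordering, and \eqref{E:Formula} holds as an isomorphism of algebras.
\item $E_R$ and $E_{R^{\op}}$ are quasi-hereditary for their ideal layer orderings, and \eqref{E:Formula} holds as an isomorphism of quasi-hereditary algebras.
\end{enumerate}
If every simple $R$-module is torsionless, for instance if $R$ is local, then the words `right strongly' can be omitted from \textup{(2)}.
\end{thm}

A monomial algebra is radically ordered exactly when it is ideally ordered. So among monomial algebras the hypothesis of \cite{KK} is necessary as well as sufficient. There are also continuous families of radically ordered algebras which are not monomial, see Section \ref{S:Family}.

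\begin{rem}
The most general Ringel duality formula of this kind known to us is due to Coulembier \cite{Coulembier}. It applies to algebras built from a system of ideals of $R$ and contains the formula of Conde and Erdmann \cite{CE}. Kalck and Karmazyn note that it appears to contain theirs as well. Our proof that (1) is sufficient uses tilting modules of the same shape as Coulembier's, and we claim little novelty for that direction. The substance of Theorem \ref{T:Intro} is the converse. There no system of ideals is given, and the isomorphism \eqref{E:Formula} is not assumed to be compatible with $R$ in any way.
\end{rem}

\subsection*{The derived equivalence}
Let $\dagger$ be the $k$-duality, so that $\fac(R^\dagger)$ is the category of quotients of injective modules. A consequence of \eqref{E:Formula} is an equivalence $D^b(\sub(R))\cong D^b(\fac(R^\dagger))$, where the exact structures are split. The remarks following \cite[Theorem 5.1]{KK} ask how generally this equivalence holds. It needs no hypothesis, not even torsionless-finiteness.

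\begin{Prethm}[See Theorem \ref{T:Derived} and Corollary \ref{C:Tilting}]
For every two-sided noetherian ring $R$ there is a triangle equivalence $K^b(\sub(R))^{\op}\cong K^b(\sub(R^{\op}))$. In particular,
\[
D^b(\sub(R))\cong D^b(\fac(R^\dagger))
\]
for every finite dimensional algebra $R$. If $R$ is torsionless-finite, then $E_R$ has a canonical tilting module $T$, of projective and injective dimension at most one, with $\End_{E_R}(T)\cong E_{R^{\op}}$.
\end{Prethm}

Modulo projectives, the categories $\sub(R)$ and $\sub(R^{\op})$ are known to be dual for artin algebras \cite[Theorem 1.1]{RingelRepDim}. The duality is the linkage operator $\Omega\operatorname{Tr}$ of \cite{MS}, and it underlies our construction. The tilting argument is of a familiar type. Hu and Xi \cite{HuXi} treat self-injective algebras, and Chen \cite{Chen} obtains derived equivalences between subrings of endomorphism rings from exact sequences. The description of $T$ as an intermediate extension follows ideas of Crawley-Boevey and Sauter \cite{CBS} and of \cite[Section 4]{KK}.

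\subsection*{Principal ideals}
Kalck and Karmazyn also observe, for one non-monomial algebra, a variant of \eqref{E:Formula} in which principal ideals replace torsionless modules. Theorem \ref{T:PI} proves this variant for all algebras whose principal ideals are ordered by surjections. It also shows that these are exactly the algebras for which the corresponding module $T$ is characteristic.

\subsection*{Auslander and Nakayama algebras}
If $R$ is self-injective and representation-finite, then $E_R$ is its Auslander algebra and \eqref{E:Formula} expresses Ringel self-duality. Tan \cite{Tan} proved self-duality when $R$ is Nakayama. We obtain the converse for arbitrary orderings.

\begin{Precor}[See Corollary \ref{C:Nakayama}]
The Auslander algebra of a representation-finite self-injective algebra $R$ is isomorphic to its Ringel dual for some quasi-hereditary ordering if and only if $R$ is a Nakayama algebra.
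\end{Precor}

For orderings which are left and right strongly quasi-hereditary, this converse follows from work of Tsukamoto \cite[Theorem 4.6]{Tsukamoto}. Adachi and Tsukamoto \cite{AT} characterise strongly quasi-hereditary Auslander algebras by comparing two tilting modules, as we do in Section \ref{S:Char}.

\subsection*{Conventions}
Algebras are finite dimensional over $k$ and, without loss of generality, basic. Modules over a ring are finitely generated left modules, and $R^{\op}$-modules are viewed as right $R$-modules. We write $X^*:=\Hom_R(X,R)$. Maps and paths compose from right to left. A module is \emph{local} if its top is simple. For a module $M$, the categories $\sub(M)$ and $\fac(M)$ consist of the submodules and the quotients of modules in $\add M$.

A \emph{principal left ideal} is an ideal $Rp$ with $p\in eR$ for a primitive idempotent $e$. These ideals additively generate a category $\pri(R)$. If it has a basic additive generator $\PI(R)$, we set $E_R^{\PI}:=\End_R(\PI(R))$. We call an arbitrary algebra $R$ \emph{ideally ordered} if, for every primitive idempotent $e$ and all $p,q\in eR$, one of $Rp$, $Rq$ is a quotient of the other. For monomial algebras this agrees with the definition above by Lemma \ref{L:Monomial}.

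\section{Quasi-hereditary algebras and the ideal layer ordering}\label{S:QH}

Let $\cS\subseteq\sub(R)$ be a full subcategory which contains $R$ and is closed under finite sums and summands. An \emph{$\cS$-module} is a covariant additive functor from $\cS$ to abelian groups. The modules $P_X:=\Hom_R(X,-)$ with $X\in\cS$ are projective, and $P:=P_R$ is the forgetful functor. Evaluation at $R$ is an exact functor
\[
F=\Hom(P,-)\colon G\mapsto G(R)
\]
to right $R$-modules, and $FP_X=X^*$. As each $X\in \cS$ embeds in a free module,
\begin{equation}\label{E:Socle}
FG\neq0\quad\text{for every non-zero submodule } G\subseteq P^a .
\end{equation}

For the rest of this section suppose that $\cS=\add M$ with $M$ basic. Evaluation at $M$ identifies $\cS$-modules with left modules over $A:=\End_R(M)$, and we consider only finite dimensional ones. In the notation of \cite{KK}, $P=Ae_0$ and $F=e_0(-)$. The simple modules $S_X$ are labelled by the indecomposables $X\in\cS$. Subscripts will always be labels, and brackets will denote evaluation.

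Suppose that $A$ is quasi-hereditary, with standard modules $\Delta_X$ and costandard modules $\nabla_X$. Refining the ordering does not change these modules, so we may take it to be total. The algebra is \emph{left} (\emph{right}) \emph{strongly quasi-hereditary} if all $\Delta_X$ have projective dimension (all $\nabla_X$ have injective dimension) at most one. An \emph{isomorphism of quasi-hereditary algebras} is an isomorphism which identifies the standard modules. Write $\Filt(\Delta)$ and $\Filt(\nabla)$ for the categories of filtered modules, and
\[
\cC:=\Filt(\Delta)\cap\Filt(\nabla).
\]
We use the following facts from \cite{DR,Ringel}.
\begin{itemize}
\item[(Q1)] A module $G$ lies in $\Filt(\nabla)$ if and only if $\Ext^1(\Delta_X,G)=0$ for all $X$, and dually for $\Filt(\Delta)$. Moreover $\Ext^{>0}(\Filt(\Delta),\Filt(\nabla))=0$, and $\Ext^1(\Delta_X,S_Z)=0=\Ext^1(S_Z,\nabla_X)$ unless $Z>X$.
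\item[(Q2)] The category $\cC$ has one indecomposable $C_X$ for each $X$. It has $C_X(X)=k$ and $C_X(Z)=0$ for $Z>X$. There is an injection $\Delta_X\to C_X$ with cokernel in $\Filt(\Delta)$, and a surjection $C_X\to\nabla_X$ with kernel $K_X\in\Filt(\nabla)$.
\item[(Q3)] Every module in $\Filt(\Delta)$ has a finite coresolution by objects of $\cC$. For $\Delta_X$ only the $C_Z$ with $Z\le X$ are needed. The dual statements hold for $\Filt(\nabla)$.
\item[(Q4)] For $C:=\bigoplus C_X$, the Ringel dual $\RD(A)=\End_A(C)^{\op}$ has standard modules $\Hom(C,\nabla_X)$. The functor $\Hom(C,-)$ is fully faithful on $\Filt(\nabla)$.
\end{itemize}

Now let $\cS$ be $\sub(R)$ or $\pri(R)$, with the ideal layer ordering. Call an object of $\cS$ \emph{shorter than $X$} if all its indecomposable summands have dimension less than $\dim X$. A non-invertible map between indecomposables of equal dimension factors through its image, which is shorter. So for the ideal layer ordering, and for each of its refinements,
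\[
\Delta_X=\Hom_R(X,-)/[\text{shorter}],\qquad
\nabla_X=\big(\Hom_R(-,X)/[\text{shorter}]\big)^\dagger .
\]
Here $[\text{shorter}]$ consists of the maps which factor through an object shorter than $X$.

\begin{lem}\label{L:Layer}
The following hold for the ideal layer ordering.
\begin{itemize}
\item[(a)] If $X$ is not local, then $F\nabla_X=0$. If $X$ is local with projective cover $Re$, then $F\nabla_X=\nabla_X(Re)$ is one dimensional.
\item[(b)] If $X$ is local and its top $Y$ is torsionless, then there is a map $\nabla_Y\to\nabla_X$ which $F$ sends to an isomorphism.
\item[(c)] Every non-zero submodule of $P^a$ contains a simple module which is both standard and costandard.
\end{itemize}
\end{lem}

\begin{proof}
We have $F\nabla_X=(X/X^\circ)^\dagger$, where $X^\circ$ is the sum of the images of all maps from shorter objects. Every proper submodule of $X$ lies in $X^\circ$. Thus $X^\circ=X$ if $X$ is not local, and $X^\circ=\rad X$ if $X$ is local. This gives (a). In (b), composition with $X\to Y$ kills $[\text{shorter}]$, and the dual of the induced map is the one required.

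For (c), a simple submodule of $P^a$ embeds in $P$. By \eqref{E:Socle} it is $S_{Re}$ for some primitive idempotent $e$. It is spanned by an element of $Re$ which is killed by every non-invertible map $Re\to Z$ with $Z$ indecomposable. These maps therefore have shorter images. So do the non-invertible maps $Z\to Re$, as they are not surjective. Hence $\Delta_{Re}=S_{Re}=\nabla_{Re}$.
\end{proof}

\section{A tilting module from an idempotent}

In this section, up to and including Theorem \ref{T:Derived}, $R$ may be any two-sided noetherian ring and $\cS$ need not have an additive generator.

For a surjection $\pi\colon Q\to X$ with $Q$ projective and $X\in\cS$, define $T_\pi$ by the exact sequence
\begin{equation}\label{E:Tpi}
0\to P_X\to P_Q\to T_\pi\to0 .
\end{equation}
Let $\cT$ be the additive category of $\cS$-modules isomorphic to some $T_\pi$. Taking $X=0$ shows that it contains $\add P$. Let $\cS^\sharp$ be the category of right $R$-modules isomorphic to some $FT_\pi=\coker(\pi^*\colon X^*\to Q^*)$.

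\begin{lem}\label{L:Rigid}
We have $\cT\subseteq\sub(P)\cap\fac(P)$. Every functor in $\cT$ preserves injections and surjections, and $\Ext^{>0}(\cT,\cT)=0$.
\end{lem}

\begin{proof}
Extend $\pi$ to a projective presentation $Q_1\to Q\to X$. Then $T_\pi$ is the image of $P_Q\to P_{Q_1}$. Subfunctors of $P^a$ preserve injections, and quotients of $P^a$ preserve surjections. By \eqref{E:Tpi}, $T_\pi$ has projective dimension at most one and
\begin{equation}\label{E:Ext}
\Ext^1(T_\pi,G)=\coker\big(G(Q)\to G(X)\big).
\end{equation}
This vanishes when $G$ preserves surjections.
\end{proof}

\begin{lem}\label{L:FF}
Suppose that $G\in\fac(P)$ and that $F$ kills no non-zero submodule of $H$. Then $F\colon\Hom(G,H)\to\Hom_{R^{\op}}(FG,FH)$ is bijective.
\end{lem}

\begin{proof}
The claim holds for $G=P^a$ by Yoneda's lemma. For a submodule $K\subseteq P^a$ and a map $u\colon P^a\to H$, the hypothesis on $H$ shows that $u(K)=0$ if and only if $(Fu)(FK)=0$. So the claim holds for $P^a/K$.
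\end{proof}

\begin{thm}\label{T:Derived}
The functor $F$ restricts to an equivalence $\cT\to\cS^\sharp$, and there is a triangle equivalence
\[
K^b(\cS)^{\op}\cong K^b(\cS^\sharp).
\]
For $\cS=\sub(R)$ we have $\cS^\sharp=\sub(R^{\op})$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{E:Socle} and the two lemmas. Neither the representable functors nor the objects of $\cT$ have higher extensions among themselves. Hence $K^b(\cS)^{\op}$ and $K^b(\cT)$ both embed as full triangulated subcategories in the derived category of $\cS$-modules. By \eqref{E:Tpi}, each contains the generators of the other, so they coincide.

Lemma \ref{L:Rigid} gives $\cS^\sharp\subseteq\sub(R^{\op})$. Conversely, let $V$ be a torsionless right module. Write $V=\coker f^*$ for a map $f\colon Q\to Q'$ of free left modules, and let $\pi\colon Q\to X$ be the surjection onto the image of $f$. Then $X\in\sub(R)$ and $\ker\pi=V^*$. So $X^*\subseteq Q^*$ is the kernel of $Q^*\to V\to V^{**}$. As $V\to V^{**}$ is injective, $\coker\pi^*\cong V$.
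\end{proof}

If $R$ is a finite dimensional algebra, composing with $\dagger\colon\sub(R^{\op})^{\op}\cong\fac(R^\dagger)$ gives $K^b(\sub(R))\cong K^b(\fac(R^\dagger))$. These are the bounded derived categories for the split exact structures.

From now on $R$ is a finite dimensional algebra and $\cS=\add M$. For an indecomposable non-projective $X\in\cS$, let $T_X:=T_\pi$ for a projective cover $\pi\colon Q\to X$. Then \eqref{E:Tpi} is a minimal projective resolution. A non-trivial decomposition of it would give a non-zero summand of $Q$ inside $\ker\pi$, so $T_X$ is indecomposable. Every $T_\pi$ is a sum of modules $T_X$ and $P_{Re}$. Therefore
\[
\cT=\add T,\qquad T:=P\oplus\bigoplus_X T_X,
\]
and $T$ is a tilting module by Lemma \ref{L:Rigid} and \eqref{E:Tpi}.

\begin{cor}\label{C:Tilting}
Let $R$ be torsionless-finite and $\cS=\sub(R)$.
\begin{itemize}
\item[(a)] $T$ has projective and injective dimension at most one, and $\End_{E_R}(T)\cong E_{R^{\op}}$.
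\item[(b)] $\cT=\sub(P)\cap\fac(P)$.
\item[(c)] $G(I)\cong(FG)I$ for every $G\in\cT$ and every left ideal $I\subseteq R$.
\end{itemize}
\end{cor}

\begin{proof}
In (a) only the injective dimension remains to be considered. A submodule $H\subseteq P_X$ is the image of a map $P_{X'}\to P_X$, induced by some $f\colon X\to X'$. The kernel is $P_{X''}$, where $X''$ is the largest torsionless quotient of $\coker f$. Since $X'\to X''$ is surjective, $\Ext^1(H,T)=\coker(T(X')\to T(X''))=0$. Thus $\Ext^2(-,T)=0$.

If $G\in\sub(P)\cap\fac(P)$, then $FG$ is torsionless, so $FG\cong FT_\pi$ for some $\pi$. Lemma \ref{L:FF} gives $G\cong T_\pi$, proving (b). For (c), write $G$ as the image of a map $P^b\to P^a$. This map is left multiplication by a matrix $p$ over $R$. Hence $FG=pR^b$ and $G(I)=pI^b=(FG)I$.
\end{proof}

\section{When the tilting module is characteristic}\label{S:Char}

Throughout this section $\cS=\add M$ and $A=\End_R(M)$. We first give a criterion for $\cC=\cT$, and then determine what this equality says about $\cS$.

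The next proof uses the principle that a tilting module whose summands have triangular supports is characteristic. See \cite{ACKT,TsukamotoSS} for general results of this kind.

\begin{prop}\label{P:Triangular}
Let $A$ be quasi-hereditary for some ordering. If the modules $FC_X$ are pairwise non-isomorphic indecomposables of $\cS^\sharp$, then $\cC=\cT$.
\end{prop}

\begin{proof}
Take the trace of $P$ in $C_X$ and factor out its largest submodule killed by $F$. The resulting subquotient $G_X$ of $C_X$ has $FG_X=FC_X$. By Lemma \ref{L:FF}, it is an indecomposable object of $\cT$. We prove $G_X\cong C_X$ by induction on $X$.

For $Z<X$, the module $\Delta_Z$ has a finite coresolution by objects of $\cT$, by (Q3) and induction. So $\Ext^1(\Delta_Z,G_X)=0$ by Lemma \ref{L:Rigid}. For $Z\ge X$ this group vanishes by (Q1), because the composition factors of $G_X$ have labels at most $X$. Hence $G_X\in\Filt(\nabla)$, and dually $G_X\in\Filt(\Delta)$. So $G_X\cong C_{X'}$ for some $X'$, and applying $F$ gives $X'=X$.
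\end{proof}

\begin{prop}\label{P:Necessary}
Let $A$ be quasi-hereditary for some ordering, with $\cC=\cT$. Then every indecomposable in $\cS$ is local, and of any two with isomorphic tops one is a quotient of the other.
\end{prop}

\begin{proof}
List the indecomposables as $X_1<\dots<X_n$. Fix $j$ and put $\cS_j:=\add(X_j\oplus\dots\oplus X_n)$. For a primitive idempotent $e$, let $H\subseteq P_{Re}$ consist of the maps which factor through $\cS_j$. The quotient $P_{Re}/H$ is filtered by the $\Delta_{X_i}$ with $i<j$. It has a finite coresolution by objects of $\cT$, so its projective dimension is at most one. Thus $H\cong P_{Z_e}$ with $Z_e\in\cS_j$. The inclusion is induced by a map $\alpha\colon Re\to Z_e$ through which every map from $Re$ to $\cS_j$ factors. Since $P\in\cC$,
\[
\coker\alpha=\Ext^1(P_{Re}/H,P)=0 .
\]
So each $Z_e$ is local or zero, and together the $Z_e$ generate $\cS_j$.

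The functor $C_{X_j}\in\cT$ preserves surjections and vanishes on $\cS_{j+1}$, but not at $X_j$. Hence $\cS_{j+1}$ does not generate $X_j$, and so $X_j\cong Z_e$ for some $e$. Thus $X_j$ is local, and it maps onto every quotient of $Re$ which lies in $\cS_j$. As $j$ was arbitrary, both claims follow.
\end{proof}

The modules \eqref{E:Explicit} below have the same form as the tilting modules in \cite[Section 4]{Coulembier}.

\begin{thm}\label{T:PI}
Let $R$ be an ideally ordered algebra. Then $E_R^{\PI}$ and $E_{R^{\op}}^{\PI}$ are defined, and they are left strongly quasi-hereditary for the ideal layer orderings. For $\cS=\pri(R)$ we have $\cC=\cT$ and $\cS^\sharp=\pri(R^{\op})$, and $F$ induces an isomorphism of quasi-hereditary algebras
\[
\RD(E_R^{\PI})\cong(E_{R^{\op}}^{\PI})^{\op}.
\]
Conversely, if $E_R^{\PI}$ is defined and $\cC=\cT$ for some quasi-hereditary ordering, then $R$ is ideally ordered.
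\end{thm}

\begin{proof}
The converse is a case of Proposition \ref{P:Necessary}. Let $R$ be ideally ordered. By Lemma \ref{L:Ann}, so is $R^{\op}$, and the left annihilators in $Re$ of the elements of $eR$ form a chain $0=L_0\subsetneq\dots\subsetneq L_t=Re$. Put $X_i:=Re/L_i$. As $e$ varies, the $X_i$ with $i<t$ are the indecomposables of $\pri(R)$.

The kernel of a map from $Re$ to a torsionless module is an intersection of annihilators, hence a member of the chain. So every non-injective map from $X_i$ to $\cS$ factors through $X_{i+1}$. This gives $\Delta_{X_i}(X_i)=k$ and exact sequences
\[
0\to P_{X_{i+1}}\to P_{X_i}\to\Delta_{X_i}\to0 .
\]
Thus $E_R^{\PI}$ is left strongly quasi-hereditary, and the same applies to $R^{\op}$. By (Q1), these sequences also show that functors preserving surjections lie in $\Filt(\nabla)$. The indecomposable module $P_{Re}/P_{X_{i+1}}\in\cT$ is filtered by $\Delta_{X_0},\dots,\Delta_{X_i}$. Therefore
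\begin{equation}\label{E:Explicit}
C_{X_i}=P_{Re}/P_{X_{i+1}},\qquad FC_{X_i}=eR/\{p\in eR\mid L_{i+1}p=0\}.
\end{equation}
Counting indecomposables gives $\cC=\cT$. By Lemma \ref{L:Ann}, the modules $FC_{X_i}$ are exactly the non-zero principal right ideals up to isomorphism. So $\cS^\sharp=\pri(R^{\op})$, and Theorem \ref{T:Derived} gives the isomorphism of algebras.

It remains to compare standard modules. Put $V:=FC_X$. The map $\Hom(C_Z,C_X)\to\Hom(C_Z,\nabla_X)$ is surjective. As $P$ generates $C_Z$, a map $u$ lies in its kernel if and only if $Fu$ takes values in the kernel of $V\to F\nabla_X$. That kernel is $\rad V$ by Lemma \ref{L:Layer}(a). The condition is thus that $Fu$ factors through an object of $\pri(R^{\op})$ shorter than $V$. So $\Hom(C,\nabla_X)$ corresponds to $\Hom_{R^{\op}}(-,V)/[\text{shorter}]$, which is the standard module of $(E_{R^{\op}}^{\PI})^{\op}$ labelled by $V$.
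\end{proof}

\section{Proof of the main theorem}

We now prove the following extended form of Theorem \ref{T:Intro}. In this section $\cS=\sub(R)$.

\begin{thm}\label{T:Main}
The following are equivalent for a torsionless-finite algebra $R$.
\begin{enumerate}
\item $R$ is radically ordered.
\item $E_R$ is right strongly quasi-hereditary for the ideal layer ordering, and $\RD(E_R)\cong E_{R^{\op}}^{\op}$ as algebras.
\item $E_R$ and $E_{R^{\op}}$ are quasi-hereditary for their ideal layer orderings, and $\RD(E_R)\cong E_{R^{\op}}^{\op}$ as quasi-hereditary algebras.
\item For some quasi-hereditary ordering on $E_R$, the functor $F$ restricts to an equivalence $\cC\to\sub(R^{\op})$.
\item For some quasi-hereditary ordering on $E_R$, we have $\cC=\sub(P)\cap\fac(P)$.
\end{enumerate}
If they hold, then $R^{\op}$ is radically ordered, $E_R$ is also left strongly quasi-hereditary for the ideal layer ordering, and the characteristic tilting module is given by \eqref{E:Explicit}. If every simple $R$-module is torsionless, then `right strongly' can be omitted from \textup{(2)}.
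\end{thm}

The main task is to deduce (5) from an abstract isomorphism. Until the end of the proof of Proposition \ref{P:Rigidity}, assume that $E_R$ is quasi-hereditary for the ideal layer ordering and that $\RD(E_R)\cong E_{R^{\op}}^{\op}$ as algebras. By Corollary \ref{C:Tilting}(a), the isomorphism gives $k$-linear equivalences
\[
\theta\colon\cT\to\cC,\qquad F':=F\theta^{-1}\cong\Hom(\theta P,-)\colon\cC\to\sub(R^{\op}).
\]
We will build a growing $\theta$-stable set of indecomposables common to $\cT$ and $\cC$, starting at the top of the ordering.

For a set $\cU$ of isomorphism classes of indecomposable torsionless modules, let $\cT_\cU\subseteq\cT$ and $\cC_\cU\subseteq\cC$ consist of the functors which vanish on $\cU$. Let $\cU^+$ be the set of indecomposable torsionless $Y\notin\cU$ all of whose proper submodules and proper torsionless quotients lie in $\add\cU$.

\begin{lem}\label{L:Split}
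Let $Y\in\cU^+$ and $G\in\cC_\cU$. Then $C_Y$ is a summand of $G$ in each of the following cases.
\begin{itemize}
\item[(a)] $G(Y)\ne0$.
\item[(b)] $\Delta_Y\in\sub(P)$, and $F'C_Y$ embeds in $F'G$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every map between $Y$ and a shorter indecomposable, in either direction, factors through $\add\cU$ and so is killed by $G$. Hence each element of $G(Y)$ defines a map $\Delta_Y\to G$, and each linear form on $G(Y)$ defines a map $G\to\nabla_Y$. Choose them with composite non-zero at $Y$. By (Q1) and (Q2), the first extends to $C_Y$ and the second lifts to $C_Y$. The composite $C_Y\to G\to C_Y$ is non-zero on the line $C_Y(Y)$. It is therefore not nilpotent, so it is invertible.

(b) The embedding is $F'u$ for a map $u\colon C_Y\to G$, which is a monomorphism in the category $\cC$. By Lemma \ref{L:Layer}(c), the submodule $\Delta_Y\subseteq C_Y$ contains a non-zero object of $\cC$. So $u$ is non-zero on $\Delta_Y$, and (a) applies.
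\end{proof}

\begin{lem}\label{L:Local}
If $G\in\cT\cap\cC$ is indecomposable, then $FG$ is local.
\end{lem}

\begin{proof}
This is clear for $G=P_{Re}$. Otherwise $G=T_X$, defined by a projective cover $Q\to X$. Since $\Ext^1(G,\nabla_X)=0$, the map $\nabla_X(Q)\to\nabla_X(X)\neq0$ is surjective by \eqref{E:Ext}. So $X$ is local by Lemma \ref{L:Layer}(a). Then $Q^*$ is indecomposable, and $FG$ is a quotient of it.
\end{proof}

The next lemma starts the induction. Let $Y$ run through the set $\emptyset^+$ of simple torsionless modules, let $Re_Y$ be the projective cover of $Y$, and put $N_0:=\bigoplus_YP_{Re_Y}$.

\begin{lem}\label{L:Start}
The module $FN_0$ cogenerates $\sub(R^{\op})$, and $\theta N_0\cong N_0$.
\end{lem}

\begin{proof}
For $0\ne x\in R$, the left ideal $Rx$ contains some simple $Y$, so $e_YRx\neq0$. Thus $FN_0=\bigoplus e_YR$ is a faithful right module, which proves the first claim.

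In particular each $F'C_Y$ embeds in a power of $F'\theta N_0$. Since $\Delta_Y=P_Y\subseteq P_{Re_Y}$, Lemma \ref{L:Split}(b) shows that $C_Y$ is a summand of $\theta N_0$. Counting summands gives $\theta N_0\cong\bigoplus_YC_Y$.

Choose maps $P_{Re_Y}\to C_Y$ with non-zero composite to $\nabla_Y$, and let $u\colon N_0\to\theta N_0$ be their direct sum. By Lemma \ref{L:Layer}(a) and (b), the induced map $\Hom(C_Y,\nabla_X)\to\nabla_X(Re_Y)$ is surjective for every $X$. Both $\Hom(N_0,-)$ and $\Hom(\theta N_0,-)$ are exact on $\Filt(\nabla)$. So $\Hom(u,G)$ is surjective for every $G\in\Filt(\nabla)$. Taking for $G$ an injective cogenerator shows that $u$ is injective. Then $D:=\coker u$ lies in $\Filt(\Delta)$ by (Q1). Moreover
\[
\dim\End(\theta N_0)\ge\dim\Hom(N_0,\theta N_0)\ge\dim\End(N_0)=\dim\End(\theta N_0).
\]
Hence $\Hom(u,\theta N_0)$ is bijective, that is, $\Hom(D,\theta N_0)=0$.

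By (Q3), $D$ is the image of a map $w\colon\theta N_0\to G$ with $G\in\cC$. Choose $v\colon G\to\theta N_0^a$ with $F'v$ injective. Then $vw=0$, so $w=0$. Thus $D=0$ and $u$ is an isomorphism.
\end{proof}

\begin{prop}\label{P:Rigidity}
Suppose that
\begin{equation}\label{E:Star}
\Hom(\theta P,\nabla_Y)\neq0\quad\text{whenever $Y$ and $F'C_Y$ are both local.}
\end{equation}
Then $\cC=\cT$.
\end{prop}

\begin{proof}
Let $n$ be the number of indecomposables in $\sub(R)$. As $E_R$ has finite global dimension, the dimension vectors of the $n$ indecomposable summands of $T$ are linearly independent. Hence, for every set $\cU$,
\begin{equation}\label{E:Count}
\cT_\cU\text{ has at most } n-|\cU|\text{ indecomposables.}
\end{equation}
Call $\cU$ \emph{admissible} if
\begin{itemize}
\item[(i)] $C_X\in\cT$ for $X\in\cU$, and $C_X\in\cC_\cU$ for $X\notin\cU$;
\item[(ii)] $\theta(\cT_\cU)=\cC_\cU$;
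\item[(iii)] there is $N\in\cT_\cU$ with $\theta N\cong N$ such that $FN$ cogenerates $F(\cT_\cU)$.
\end{itemize}
The empty set is admissible by Lemma \ref{L:Start}. If $|\cU|<n$, then $\cU^+$ is not empty, since it contains the modules of least dimension outside $\cU$. It therefore suffices to show that if $\cU$ is admissible, then so is $\cU':=\cU\cup\cU^+$.

Let $\cU$ be admissible. By (i) and (ii), equality holds in \eqref{E:Count}. By (iii), $\theta$ permutes the indecomposable summands of $N$, and they lie in $\cT\cap\cC$. Call an indecomposable $G\in\cT_\cU$ \emph{isolated} if $FG$ is neither generated nor cogenerated by the images under $F$ of the other indecomposables of $\cT_\cU$. Let $\cI$ be the set of isomorphism classes of isolated objects.

\smallskip
\emph{Step 1. For $Y\in\cU^+$, the module $C_Y$ is a summand of $N$, and $\theta^{-1}C_Y\in\cI$.}

The module $Y$ is not cogenerated by $\cU$. Otherwise all of $\cT_\cU$ would vanish at $Y$, as these functors preserve injections, contradicting \eqref{E:Count} for $\cU\cup\{Y\}$. So the intersection $W$ of the kernels of all maps from $Y$ to $\cU$ is non-zero, and $Y/W$ is a proper torsionless quotient. Since $Y\in\cU^+$, a map out of $Y$ factors through a shorter object if and only if it kills $W$. Thus $\Delta_Y$ embeds in $P_W$, which lies in $\sub(P)$.

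Lemma \ref{L:Split}(b) now shows that $F'C_Y$ is not cogenerated by the images under $F'$ of the other indecomposables of $\cC_\cU$. By (ii) and (iii), it follows that $C_Y$ is a summand of $\theta N\cong N$. Hence so is $\theta^{-1}C_Y$, and both $FC_Y$ and $F'C_Y$ are local by Lemma \ref{L:Local}. Also $Y$ is local by Lemma \ref{L:Layer}(a), because the quotient $\nabla_Y$ of $C_Y$ is generated by $P$.

By \eqref{E:Star} there is a non-zero map $\theta P\to\nabla_Y$, and it lifts to $C_Y$. The lift factors through every $u\colon G\to C_Y$ in $\cC$ for which $F'u$ is surjective. Thus, for $u\colon G\to C_Y$ in $\cC$,
\begin{equation}\label{E:Surj}
F'u\text{ surjective}\ \Longrightarrow\ \text{the composite } G\to C_Y\to\nabla_Y\text{ is non-zero.}
\end{equation}
As $\nabla_Y$ has socle $S_Y$, this forces $G(Y)\ne0$. If $G\in\cC_\cU$, then $C_Y$ is a summand of $G$ by Lemma \ref{L:Split}(a). So $F'C_Y$ is not generated by the other indecomposables either, and $\theta^{-1}C_Y$ is isolated.

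\smallskip
\emph{Step 2. For $G\in\cI$, there is $Y\in\cU^+$ such that $G$ is the only indecomposable of $\cT_\cU$ which does not vanish at $Y$.}

Let $\cV$ be the additive closure of the other indecomposables of $\cT_\cU$. We claim that $F(\cV)$ is closed under submodules. Indeed, the inclusion of a submodule is the image under $F$ of a map $G'\to G''$ with $G'\in\cT$ and $G''\in\cV$. This map is injective by \eqref{E:Socle}, so $G'\in\cT_\cU$. Since $G$ is isolated, it is not a summand of $G'$.

Let $I$ be the annihilator of $F(\cV)$. The right module $R/I$ embeds in an object of $F(\cV)$, so it belongs to $F(\cV)$. As $FG$ is not generated by $F(\cV)$, we get $(FG)I\neq0$. By Corollary \ref{C:Tilting}(c), the left module $I$ has an indecomposable summand $Y$ at which $\cV$ vanishes and $G$ does not. In particular $Y\notin\cU$.

The category $\cV$ has $n-|\cU|-1$ indecomposables. By \eqref{E:Count}, $Y$ is the only indecomposable outside $\cU$ at which all of $\cV$ vanishes. But $\cV$ vanishes on all submodules and all torsionless quotients of $Y$, by Lemma \ref{L:Rigid}. Hence $Y\in\cU^+$.

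\smallskip
\emph{Step 3. The set $\cU'$ satisfies \textup{(i)} and \textup{(ii)}.}

In Step 2 we must have $G\cong C_Y$, since $C_Y\in\cT_\cU$ by Step 1. So
\[
\cI\subseteq\{C_Y\mid Y\in\cU^+\}\subseteq\theta(\cI).
\]
The outer sets have the same finite cardinality, so all three are equal. For each $Y\in\cU^+$, it follows from Step 2 that $C_Y$ is the only indecomposable of $\cT_\cU$ which does not vanish at $Y$. The same is true in $\cC_\cU$ by Lemma \ref{L:Split}(a). Thus $\cT_{\cU'}$ and $\cC_{\cU'}$ arise from $\cT_\cU$ and $\cC_\cU$ by deleting the same $\theta$-stable set $\cI$ of indecomposables. This gives (i) and (ii).

\smallskip
\emph{Step 4. The set $\cU'$ satisfies \textup{(iii)}.}

Let $Y\in\cU^+$ and consider the sequence $0\to K_Y\to C_Y\to\nabla_Y\to0$. By Step 3 and counting, the indecomposables of $\cT$ are those of $\cT_{\cU'}$ together with the $C_X$ for $X\in\cU'$. The former have no non-zero maps to $\nabla_Y$, and maps from the latter lift to $C_Y$. Since $\Ext^1(T,C_Y)=0$, we get $\Ext^1(T,K_Y)=0$. As $T$ is a tilting module of projective dimension at most one, $K_Y$ is generated by $T$, and hence by $P$. So $K_Y\in\cT$ by Corollary \ref{C:Tilting}(b). It vanishes on $\cU'$, and $FK_Y=\rad FC_Y$ because $FC_Y$ is local and $\dim F\nabla_Y=1$.

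Choose $Z\in\cU^+$ with $\theta C_Z\cong C_Y$. Applying $\theta$ to $K_Z\subseteq C_Z$ gives a map $j\colon\theta K_Z\to C_Y$ such that $F'j$ is injective with image $\rad F'C_Y$. Since $\theta K_Z\in\cC_{\cU'}$, the map $j$ factors through $K_Y$. Conversely, suppose that a map $u\colon G\to C_Y$ in $\cC$ factors through $K_Y$. By \eqref{E:Surj}, $F'u$ takes values in the radical of the local module $F'C_Y$, so $u$ factors uniquely through $j$. Thus $\Hom(C,\theta K_Z)\to\Hom(C,K_Y)$ is bijective, and (Q4) gives $\theta K_Z\cong K_Y$.

Form $N'$ from $N$ by replacing each summand $C_Y$ with $Y\in\cU^+$ by $K_Y$. Then $N'\in\cT_{\cU'}$ and $\theta N'\cong N'$. As $C_Y$ is isolated, a map from $F(\cT_{\cU'})$ to $FC_Y$ is not surjective, so it takes values in $FK_Y$. Hence $FN'$ cogenerates $F(\cT_{\cU'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Corollary \ref{C:Tilting}(b), condition (5) says that $\cC=\cT$. It implies (4) by Theorem \ref{T:Derived}, and follows from (4) by Proposition \ref{P:Triangular}. It implies (1) by Proposition \ref{P:Necessary}.

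Assume (1). By Lemma \ref{L:Radically}, $R$ is ideally ordered and $\sub(R)=\pri(R)$. Theorems \ref{T:Derived} and \ref{T:PI} give $\sub(R^{\op})=\pri(R^{\op})$. So Theorem \ref{T:PI} yields (3), (5), formula \eqref{E:Explicit} and the left strongly quasi-hereditary structure. Since $R^{\op}$ is ideally ordered by Lemma \ref{L:Ann}, it is now radically ordered. Each $\nabla_X$ has a finite resolution by objects of $\cT$, so it has injective dimension at most one by Corollary \ref{C:Tilting}(a). This gives (2).

By Proposition \ref{P:Rigidity}, the remaining implications follow once \eqref{E:Star} is checked in each case.

Assume (2). Then $\Ext^1(K_Y,\nabla_X)\cong\Ext^2(\nabla_Y,\nabla_X)=0$ for all $X$, so $K_Y\in\cC$. If $\Hom(\theta P,\nabla_Y)$ were zero, the equivalence $F'$ would send the proper inclusion $K_Y\subset C_Y$ to an isomorphism. This is impossible.

Assume (3), and take $\theta$ from the given isomorphism. It identifies the standard module $\Hom(C,\nabla_Y)$ with $\Hom_{R^{\op}}(-,V)/[\text{shorter}]$, where $V=F'C_Y$. So $\Hom(\theta P,\nabla_Y)$ is the value of this functor at the regular right module. If $V$ is local, the value is non-zero by Lemma \ref{L:Layer}(a) for $R^{\op}$.

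Finally, assume (2) without the words `right strongly', and suppose that all simple $R$-modules are torsionless. Then $N_0=P$, so $\theta P\cong P$ by Lemma \ref{L:Start}. Now \eqref{E:Star} follows from Lemma \ref{L:Layer}(a).
\end{proof}

\begin{rem}
We do not know whether `right strongly' can be omitted from (2) for every $R$. The only missing point is \eqref{E:Star}. One cannot allow both an arbitrary ordering and an arbitrary algebra isomorphism, as Section \ref{S:Counter} shows.
\end{rem}

\section{Applications and examples}

\subsection{Ringel self-dual Auslander algebras}
For self-injective algebras, neither the ordering nor the isomorphism needs to be restricted.

\begin{cor}\label{C:Nakayama}
Let $R$ be self-injective and representation-finite, with Auslander algebra $A=E_R$. There is a quasi-hereditary ordering with $\RD(A)\cong A$ as algebras if and only if $R$ is a Nakayama algebra.
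\end{cor}

\begin{proof}
All $R$-modules are torsionless, and $\dagger$ gives $A\cong E_{R^{\op}}^{\op}$. Nakayama algebras are radically ordered, so Theorem \ref{T:Main} recovers the implication due to Tan \cite{Tan}.

Conversely, an isomorphism $\RD(A)\cong A$ gives an equivalence $F'$ from $\cC$ to the category of all right $R$-modules. As $R^\dagger\cong R$, we have $P\cong\Hom_R(-,R)^\dagger$. So $P$ is projective and injective, and therefore lies in $\cC$. Moreover
\[
\Hom(P,G)\cong G(R)\cong\Hom(G,P)^\dagger
\]
naturally in $G$. For $W:=F'P$ this gives $\Hom(W,-)\cong\Hom(-,W)^\dagger$. The right hand side is right exact, so $W$ is projective. It has as many non-isomorphic indecomposable summands as $R$, so it is a generator. By Morita theory, $F|_{\cC}\cong\Hom(W,F'-)$ is an equivalence onto the category of right modules over $\End(P)\cong R$. This is condition (4) of Theorem \ref{T:Main}.

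Hence $R$ is radically ordered, and all indecomposable $R$-modules are local by Lemma \ref{L:Radically}. In particular every non-zero submodule of an indecomposable injective module is local. So the indecomposable injectives, which are also the indecomposable projectives, are uniserial.
\end{proof}

Thus for every representation-finite self-injective algebra which is not Nakayama, formula \eqref{E:Formula} fails for all orderings.

\subsection{A family of non-monomial algebras}\label{S:Family}
Fix distinct scalars $t_1,\dots,t_m\in k$. Consider the quiver with arrows
\[
a_1,\dots,a_m\colon 0\to1,\qquad x,y\colon1\to2,\qquad c_1,\dots,c_m\colon2\to3,
\]
and let $R$ be its path algebra modulo the relations
\[
c_ixa_j=c_iya_j=0\quad(i>j),\qquad c_j(y-t_jx)a_j=0 .
\]
Put $B_j:=Re_2/\sum_{i>j}Rc_i$ for $0\le j\le m$. Then
\[
\rad Re_0=\bigoplus_jRa_j,\qquad\rad Re_1\cong B_m^2,\qquad
\rad Ra_j=Rxa_j\oplus R(y-t_jx)a_j\cong B_j\oplus B_{j-1},
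\]
and $\rad B_j$ is a sum of copies of the simple module $Re_3$. There are chains of surjections $Re_1\to Ra_m\to\dots\to Ra_1$ and $B_m\to\dots\to B_0$. So $R$ is radically ordered.

For $0\neq b\in e_2Re_1$, the dimension of $e_3Rb\,Re_0$ is $\binom{m+1}{2}$, except that it drops by one on each of the $m$ lines $k(y-t_jx)$. For a monomial algebra on the same quiver, this dimension is constant away from the two lines spanned by the arrows. Hence $R$ is not isomorphic to a monomial algebra when $m\ge3$. The $m$ points of $\mathbb P(e_2Re_1)$ are an invariant of $R$ up to projective transformations. So each $m\ge4$ gives infinitely many isomorphism classes.

\subsection{An example with other orderings}\label{S:Counter}
We construct an algebra which is not radically ordered, but for which \eqref{E:Formula} holds as an isomorphism of algebras for a suitable ordering.

Let $R_1$ be the commutative square. Its torsionless modules are the representations in which all maps are injective. Such a module is a vector space with two subspaces and a subspace of their intersection. So the indecomposable ones are the five non-zero submodules of the indecomposable projective-injective module. The radical of that module is not local, so $R_1$ is not radically ordered.

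The modules over $E:=E_{R_1}$ are the representations of the poset with covering relations $1\to2\to4$, $1\to3\to4$ and $4\to5$. As $R_1\cong R_1^{\op}$, we have $E_{R_1^{\op}}^{\op}\cong E^{\op}$. Denote thin modules by their supports. The following table lists two quasi-hereditary structures on $E$, with modules in increasing order of their labels.
\[
\begin{array}{c|l|l}
&2<4<3<1<5&2<4<3<5<1\\ \hline
\Delta&2,\ 4,\ 34,\ 1234,\ 5&2,\ 4,\ 34,\ 5,\ 12345\\
\nabla&2,\ 24,\ 3,\ 1,\ 12345&2,\ 24,\ 3,\ 2345,\ 1\\
C&2,\ 24,\ 234,\ 1234,\ 12345&2,\ 24,\ 234,\ 2345,\ 12345
\end{array}
\]
In both cases $\cC$ is given by a quiver without relations. The two quivers share the arrows $24\to234\to2$. The remaining arrows are
\[
234\to1234\leftarrow12345\qquad\text{and}\qquad234\leftarrow2345\to12345
\]
respectively. So the two Ringel duals are a hereditary algebra $H$ and its opposite $H^{\op}$. Ringel duality is an involution and commutes with taking opposite algebras. Hence $H$ has an ordering with $\RD(H)\cong E^{\op}$.

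Put $R_2:=H^{\op}$. Its torsionless modules on either side are projective, so $E_{R_2}\cong H\cong E_{R_2^{\op}}^{\op}$. For $R:=R_1\times R_2$ and the orderings just found,
\[
\RD(E_R)\cong\RD(E)\times\RD(H)\cong H\times E^{\op}\cong E_{R^{\op}}^{\op}.
\]

\section{Appendix: Radically ordered and ideally ordered algebras}

This section contains the elementary facts about $R$ that were used above.

\begin{lem}\label{L:Radically}
If $R$ is radically ordered, then $\sub(R)=\pri(R)=\add\bigoplus_{i\ge0}\rad^iR$. In particular $R$ is torsionless-finite and ideally ordered, and its indecomposable torsionless modules are local.
\end{lem}

\begin{proof}
The category $\mathcal K:=\add\bigoplus_i\rad^iR$ contains $R$ and is closed under taking radicals. Its indecomposables are isomorphic to local left ideals, so $\mathcal K\subseteq\pri(R)\subseteq\sub(R)$. It suffices to show that $\mathcal K$ is closed under maximal submodules.

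Let $\varphi=(\varphi_t)\colon\bigoplus_tX_t\to S$ be a non-zero map to a simple module, with all $X_t\in\mathcal K$ indecomposable. Among the indices with $\varphi_s\ne0$, choose $s$ with $\dim X_s$ minimal. For each $t\neq s$ with $\varphi_t\neq0$ there is a surjection $\sigma_t\colon X_t\to X_s$. As $\Hom_R(X_t,S)$ is one dimensional, we may rescale it so that $\varphi_s\sigma_t=\varphi_t$. Replacing $X_t$ by the graph of $-\sigma_t$ reduces to the case where $\varphi_t=0$ for all $t\ne s$. Then $\ker\varphi=\rad X_s\oplus\bigoplus_{t\neq s}X_t\in\mathcal K$.
\end{proof}

\begin{lem}\label{L:Monomial}
For a monomial algebra $R$, the following are equivalent: $R$ is ideally ordered in the sense of \cite{KK}; $R$ is radically ordered; $R$ is ideally ordered in the sense of our conventions.
\end{lem}

\begin{proof}
The module $\rad^iR$ is the direct sum of the local modules $Rm$, where $m$ runs through the non-zero paths of length $i$. So the first condition implies the second. The second implies the third by Lemma \ref{L:Radically}, and the third clearly implies the first.
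\end{proof}

Fix a primitive idempotent $e$. For subsets $B\subseteq eR$ and $L\subseteq Re$, put
\[
\ell(B):=\{x\in Re\mid xB=0\},\qquad r(L):=\{p\in eR\mid Lp=0\}.
\]
Then $Rp\cong Re/\ell(p)$ and $xR\cong eR/r(x)$.

\begin{lem}\label{L:Ann}
If $R$ is ideally ordered, then the left ideals $\ell(p)$ with $p\in eR$ form a chain. The map $r$ is an order-reversing bijection from this chain to the set of right ideals $r(x)$ with $x\in Re$. In particular $R^{\op}$ is ideally ordered.
\end{lem}

\begin{proof}
Call $\ell(q)$ \emph{stable} if $\ell(q)\,eRe\subseteq\ell(q)$. Suppose that $\ell(q)$ is stable and that there is a surjection $Rp\to Rq$. The surjection sends $p$ to $uq$ for a unit $u$ of $eRe$. So $\ell(p)u\subseteq\ell(q)$, and hence $\ell(p)\subseteq\ell(q)$.

We show by induction on $\dim Rp$ that every $\ell(p)$ is stable. This is clear for $p=0$. Let $p\neq0$ and $z\in\rad(eRe)$. Then $\dim Rzp<\dim Rp$, so $\ell(zp)$ is stable and there is a surjection $Rp\to Rzp$. By the previous paragraph $\ell(p)\subseteq\ell(zp)$, which says that $\ell(p)z\subseteq\ell(p)$. As $eRe=ke\oplus\rad(eRe)$, the ideal $\ell(p)$ is stable.

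The first paragraph now shows that the $\ell(p)$ form a chain. This chain is finite, so each $\ell(B)$ is one of the $\ell(p)$. The maps $r$ and $\ell$ are mutually inverse order-reversing bijections between the sets of the form $\ell(B)$ and those of the form $r(L)$. Hence the latter also form a finite chain, and each of them is some $r(x)$.
\end{proof}

\end{document}
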